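# Fisher zeros and the zero temperature singularity of the Ising model on self-similar gaskets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the density of the complex temperature zeros near $T=0$ for the Ising model on all symmetric self-similar gaskets with three corners. Unless the generator is a tree, the fraction of zeros within distance $r$ of $T=0$ is of order $\xi(r)^{-d}$, where $\xi$ is the correlation length and $d$ the connectivity dimension. This is a power of $r$ if a corner can be separated nontrivially by breaking one cell, and it is exponentially small otherwise. In the second case the zeros still produce a singularity: the free energy is smooth at $T=0$, but its low temperature series diverges factorially. On the Sierpinski gasket the $n$th coefficient is asymptotic to $K\,\Gamma(n-\ln 3)(4/\ln 3)^n$, with $K>0$.

## 1 Introduction

On a fractal, the low temperature behaviour of a discrete spin model depends on how easily the structure can be cut. The Ising model on the Sierpinski gasket is disordered at every $T>0$, like the linear chain, but its correlation length grows as the exponential of an exponential of $1/T$ [1, 2, 3]. It is natural to ask whether this leaves a trace in the free energy.

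The zeros of the partition function give a direct way to answer [4, 5]. At an ordinary critical point their density obeys a power law fixed by the critical exponents [6]. On hierarchical lattices they accumulate on the Julia set of the renormalization map, which controls the singularities and their oscillating amplitudes [7, 8, 9].

Burioni, Cassi and Donetti [10] found all the zeros for the Sierpinski gasket. They argued that the zeros reach $T=0$ along a parabola with exponentially vanishing density, and concluded that they act as a gap and cause no singularity. They left open the relation between this density and the geometry of other self-similar structures. The closest later work is that of Liu [11], again on this one lattice. Liu proved that the zero distributions converge, conjugated the map to $z^2+z$, and showed that the weight of the zeros falls by a factor $1/3$ at each step towards $T=0$ (the estimate in [10] has $1/2$). Liu also proved that the free energy is analytic for $T>0$ and found its limit at $T=0$. Potts zeros on finite gaskets were computed in [12], and zero-free regions for the hard-core model on general recursive graphs were obtained in [13].

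In this paper we treat every symmetric gasket with three corners, planar or not. Let $w=e^{-4\beta J}$, and let $\mu$ be the limiting distribution of zeros. In section 5 we prove that, unless the generator is a tree,
$$\mu(|w|\le r)\asymp\xi(r)^{-d}\qquad(r\to0),$$
where $\asymp$ means that the ratio stays between two positive constants. We compute both sides from the cuts of the generator. For the Sierpinski gasket this is a sharp form of the estimates of [11]; for the other lattices it answers the question of [10].

We then show that an exponentially small density is not equivalent to a gap. In sections 6 and 7 we prove that, whenever it occurs, the low temperature series of the free energy diverges factorially. Such divergence is familiar as the generic behaviour at a parabolic fixed point [14], but special equations escape it, and we have to show that no gasket does. In section 8 we obtain the exact large order behaviour on the Sierpinski gasket.

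## 2 Ising model on self-similar gaskets

A *generator* is a finite set of sites covered by $N$ cells. Each cell is a triple of distinct sites, and three sites $1,2,3$ are marked as corners. We require that:

- the generator is connected;
- each corner lies in exactly one cell, and no cell contains two corners;
- some automorphism permutes the corners cyclically.

The graph $\mathcal G_0$ is a triangle, and $\mathcal G_{n+1}$ is obtained by replacing each cell of the generator by a copy of $\mathcal G_n$, attached at its corners. Thus $\mathcal G_n$ consists of $N^n$ elementary triangles.

Let $b\ge2$ be the least number of cells in a chain joining two corners. The corners of $\mathcal G_n$ are at distance $b^n$, and $d=\ln N/\ln b$. We have $b<N$: a shortest chain from 1 to 2 cannot use the cell of 3, since 3 would then be closer to 1 than 2 is.

A *loop* is a cyclic sequence of at least two distinct cells, consecutive cells being joined through distinct sites. A generator without loops is a *tree*.

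The energy is $E=-J\sum_{\langle i,j\rangle}\sigma_i\sigma_j$, with $\sigma_i=\pm1$ and $J>0$. Call a triangle or cell *broken* if its spins are not all equal. Dividing by the weight of a ground state, the partition function is
$$Z_n(w)=\sum_\sigma w^{\#\{\text{broken elementary triangles}\}} .$$

Let $u,v$ be the other two sites in the cell of corner 1. A *$k$-cut* is a spin configuration of the generator with corner spins $(-,+,+)$, exactly $k$ broken cells, and at least one of $\sigma_u,\sigma_v$ negative. Let $c_k$ be the number of $k$-cuts. Connectedness gives $c_0=0$. Making every spin negative except at corners 2 and 3 shows that $c_2\ge1$.

The usual examples are the gaskets whose cells are the $N=b(b+1)/2$ upward triangles of a triangular grid of side $b$. The Sierpinski gasket is the case $b=2$. Here a $k$-cut severs $2k$ edges of the grid, and one finds $c_1=0$, $c_2=4$ for every $b$. The four sets of negative spins are $\{1,u\}$, $\{1,v\}$, $\{1,u,v\}$ and the complement of $\{2,3\}$.

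For an example with a loop and $c_1>0$, hang one new cell on each corner of the Sierpinski generator and take a free site of it as the new corner. Then $N=6$ and $c_1=2$.

## 3 Recursive relation for the partition function

By symmetry, the partition function of $\mathcal G_n$ with fixed corner spins takes two values: $U_n$ if they are equal and $V_n$ otherwise. We have $Z_n=2U_n+6V_n$, $(U_0,V_0)=(1,w)$ and
$$(U_{n+1},V_{n+1})=R(U_n,V_n),$$
where $R=(P,Q)$ is a pair of homogeneous polynomials of degree $N$ with nonnegative coefficients. Write $P(w)=P(1,w)$ and $Q(w)=Q(1,w)$, so that $P(0)=1$. Put $g=Q/P$, and denote its iterates by $g^n$. Then
$$Z_n(w)=2\bigl(1+3g^n(w)\bigr)\prod_{j=0}^{n-1}P\bigl(g^j(w)\bigr)^{N^{n-1-j}}. \tag{1}$$

To study $g$ at low temperature, remove the cell of corner 1. Let $X_{\sigma_u\sigma_v}(w)$ be the partition function of the remaining cells, with $\sigma_2=\sigma_3=+$. Then
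$$P=X_{++}+w(X_{+-}+X_{-+}+X_{--}),\qquad Q=w(X_{++}+X_{+-}+X_{-+})+X_{--},$$
and therefore
$$Q-wP=w(1-w)(X_{+-}+X_{-+})+(1-w^2)X_{--}.$$
This is positive on $(0,1)$. Its lowest order term is that of $w(X_{+-}+X_{-+})+X_{--}=\sum_k c_kw^k$. Hence $g(w)>w$ on $(0,1)$, and there are just two possibilities:
$$g(w)=\kappa w+O(w^2),\qquad \kappa=1+c_1,\qquad\text{if }c_1>0, \tag{2}$$
$$g(w)=w+aw^2+a_3w^3+O(w^4),\qquad a=c_2,\qquad\text{if }c_1=0. \tag{3}$$

At high temperature we use $\alpha=(U+3V)/4$, $\eta=(U-V)/4$ and $t=\eta/\alpha$. The weight of a cell is $\alpha+\eta(\sigma_i\sigma_j+\sigma_j\sigma_k+\sigma_k\sigma_i)$, and the value $t_n$ of $t$ on $\mathcal G_n$ is the correlation $\langle\sigma_1\sigma_2\rangle$. Expanding the product over cells amounts to selecting at most one pair of sites in each cell. If there are $I$ inner sites, $R$ becomes
$$\alpha'=2^I\alpha^Np(t),\qquad \eta'=2^I\alpha^Nq(t). \tag{4}$$
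Here $p$ counts, by number of pairs, the selections in which all sites have even degree, and $q$ counts those in which exactly 1 and 2 have odd degree. Thus $p=1+O(t^2)$, with $p\equiv1$ only for a tree, and the lowest term of $q$ has degree $b$.

It follows that $w=1$ is a superattracting fixed point of $g$, and that $g<1$ on $(0,1)$. Every orbit in $(0,1)$ increases to 1, and the degree $D$ of $g$ is at least 2.

Since $\ln t_{n+1}=b\ln t_n+O(1)$ uniformly, the limit
$$1/\xi(w)=-\lim_{n\to\infty} b^{-n}\ln t_n$$
exists and is continuous and positive on $(0,1)$. This defines the correlation length, which satisfies
$$\xi(g(w))=\xi(w)/b. \tag{5}$$

For a tree, $p=1$ and $q=t^b$, so $\kappa=b$. Moreover $Z_n$ is proportional to $(1+3w)^{N^n}$, and there is a true gap. From now on we assume that the generator has a loop, which is automatic when $c_1=0$.

## 4 Zeros of the partition function

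Write $R=H\tilde R$, where $H$ is the greatest common factor of $P$ and $Q$. It has degree $N-D$. We shall twice need the following fact.

**(∗)** *If $g^{-1}(e)=\{e\}$ for a point $e$ of the Riemann sphere, then $H$ has a zero different from $e$.*

Suppose not, and let $L=\lambda_0\alpha+\lambda_1\eta$ be a linear form vanishing at $e$. Then $L\circ\tilde R$ is proportional to $L^D$, and $H$ to $L^{N-D}$. By (4),
$$\lambda_0p(t)+\lambda_1q(t)=\text{const}\cdot(\lambda_0+\lambda_1t)^N .$$
If $\lambda_0=0$, this contradicts $b<N$. If $\lambda_0\ne0$, the constant is nonzero and the terms linear in $t$ give $\lambda_1=0$. Then $p\equiv1$, which contradicts the presence of a loop.

Let $\mu_n$ give mass $N^{-n}$ to each zero of $Z_n$ on the sphere, with multiplicity, regarding $Z_n$ as a form of degree $N^n$. Since $Z_{n+1}=H^{N^n}\,Z_n\circ\tilde R$,
$$N\mu_{n+1}=g^*\mu_n+[H],\qquad \mu_0=\delta_{-1/3}. \tag{6}$$
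Here $[H]$ counts the zeros of $H$, and $g^*$ replaces each point by its $D$ preimages.

We recall some standard facts [15]. The Julia set $\mathcal J$ of $g$ has no isolated points and contains all repelling and parabolic fixed points, in particular $w=0$. A point is *exceptional* if its backward orbit is finite. The backward orbit of any other point accumulates everywhere on $\mathcal J$. There are at most two exceptional points, and if there are two, $g$ is conjugate to $z^{\pm D}$. In that event the superattracting fixed point $w=1$ forces the plus sign and is one of the two. So every exceptional point $e$ satisfies $g^{-1}(e)=\{e\}$, and at most one differs from 1.

If $D=N$, then (∗) excludes exceptional points. By the equidistribution theorem [16, 17], $\mu_n=D^{-n}(g^n)^*\delta_{-1/3}$ converges weakly to a measure $\mu$ with support $\mathcal J$ and $g^*\mu=D\mu$.

If $D<N$, then (6) gives convergence to
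$$\mu=\sum_{j\ge0}N^{-j-1}(g^j)^*[H]. \tag{7}$$
Since $H$ does not vanish at $w=1$, (∗) shows that one of its zeros is not exceptional. The support of $\mu$ therefore contains $\mathcal J$.

In both cases $N\mu=g^*\mu+[H]$, and *$\mu$ gives positive mass to every punctured neighbourhood of $w=0$*. On a small disc $\Delta$ about 0 the map $g$ is injective and $H\ne0$, so
$$\mu(g(B))=N\mu(B)\qquad\text{for Borel sets }B\subset\Delta. \tag{8}$$
In particular $\mu(\{0\})=0$.

Finally, each point of $(0,1]$ has a complex neighbourhood whose forward images stay close to $(0,1]$ and converge to 1. By (1), no $Z_n$ vanishes there. Hence the support of $\mu$ does not meet $(0,1]$.

## 5 Density of zeros

Suppose first that $c_1>0$. By (2) there is a local coordinate $\tilde w=w+O(w^2)$, real for real $w$, in which $g$ is multiplication by $\kappa$ [15]. Equation (8) gives
$$\mu(|\tilde w|\le\kappa r)=N\mu(|\tilde w|\le r)>0 .$$
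By (5), the continuous positive function $\xi\,\tilde w^{\ln b/\ln\kappa}$ is invariant under $g$. Therefore
$$\mu(|w|\le r)\asymp r^{\ln N/\ln\kappa},\qquad \xi(r)\asymp r^{-\ln b/\ln \kappa}. \tag{9}$$

Now let $c_1=0$. In the variable $x=1/w$, (3) reads
$$g(x)=x-a+\frac{a^2-a_3}{x}+O(x^{-2}).$$
Put
$$\lambda=1-a_3/a^2,\qquad\gamma=\lambda\ln N .$$
For large $M$, the sector $\Omega=\{|\arg(x-M)|<3\pi/4\}$ carries a Fatou coordinate [15, 18]. This is a univalent function $\Phi$, real on the real axis, such that
$$\Phi(g(x))=\Phi(x)-1,\qquad \Phi(x)=\frac xa+\lambda\log x+o(1)\quad(x\to\infty). \tag{10}$$
Its inverse $\Psi$ is defined on a right half plane.

The opposite sector $-\Omega$ lies in $\Delta$ and is mapped into itself. By (8) it has no mass, so the support of $\mu$ lies in the cone $|\arg(x+M)|\le\pi/4$. Take a point of the support with large real part. Its iterates stay in the support, keep the same $\operatorname{Im}\Phi$, and reach a fixed compact subset of $\Omega$. Since the support avoids the real axis there, $|\operatorname{Im}\Phi|$ is bounded above and away from zero on the far part of the support.

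By (10) the same holds for $|\operatorname{Im}x|$. Thus the zeros approach $w=0$ between two parabolas, $|\operatorname{Im}w|\asymp(\operatorname{Re}w)^2$.

Fix a large $u_0$. Let $\nu$ be the image under $\Phi$ of the part of $\mu$ with $u_0\le\operatorname{Re}\Phi<u_0+1$. It is a finite measure, symmetric under complex conjugation and supported in some strip $|\operatorname{Im}\zeta|\le v_0$. By (8), for integrable $\chi$,
$$\int\chi\,d\mu=\int\chi\,d\mu'+\int\sum_{j\ge0}N^{-j}\chi\bigl(\Psi(\zeta+j)\bigr)\,d\nu(\zeta), \tag{11}$$
where $\mu'$ has bounded support in the $x$ plane. We have $\nu\neq0$, because $\mu$ has mass arbitrarily close to $T=0$.

The mass of $\{\operatorname{Re}\Phi\ge u\}$ is consequently $N^{-u}$ times a periodic function of $u$ lying between two positive constants. On the support, $\operatorname{Re}\Phi(x)=\Phi(|x|)+o(1)$, so $\mu(|w|\le r)\asymp N^{-\Phi(1/r)}$. By (5) and (10), $\xi\,b^{-\Phi}$ is invariant under $g$, so $\xi(r)\asymp b^{\Phi(1/r)}$. Together with (9), this proves our first result.

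**Theorem 1.** *For every generator with a loop, as $r\to0$,*
$$\mu(|w|\le r)\asymp\xi(r)^{-d}\asymp\begin{cases}r^{\ln N/\ln(1+c_1)}&\text{if }c_1>0,\\[2pt] r^{\gamma}\,N^{-1/(c_2r)}&\text{if }c_1=0.\end{cases}$$

On the gasket of side $b$ the exponential factor is $[b(b+1)/2]^{-1/(4r)}$.

## 6 Low temperature series

In the rest of the paper $c_1=0$. By (1), the free energy per triangle (measured from the ground state and multiplied by $-\beta$) is
$$F(w)=\lim_{n\to\infty}N^{-n}\ln Z_n(w)=\sum_{j\ge0}N^{-j-1}\ln P(g^j(w)),\qquad 0\le w\le1 .$$
It is continuous, vanishes at 0, and satisfies
$$NF=F\circ g+\ln P. \tag{12}$$

For $0<w\le1$ we have
$$N^{-n}\ln\frac{Z_n(w)}{Z_n(1)}=\int\ln\left|\frac{1-xw}{1-x}\right|d\mu_n(x).$$
The integrand is continuous on the sphere except at two points, and these have neighbourhoods free of zeros. Passing to the limit and differentiating, we get
$$F'(w)=-\int\frac{x}{1-xw}\,d\mu(x).$$

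The support of $\mu$ is at a positive distance $\delta$ from $[1,\infty)$. On it, $|1-xw|\ge\min\{1/2,\ \delta/(2|x|)\}$ for all $w\in[0,1]$, as one sees by separating the cases $|x|w\le 1/2$ and $|x|w>1/2$. All moments of $\mu$ are finite by (11). Dominated convergence shows that $F$ is $C^\infty$ on $[0,1]$, with Taylor coefficients at 0 given by
$$f_n=-\frac{m_n}{n},\qquad m_n=\int x^n\,d\mu(x).$$

For integer $k$ define
$$s_k=\frac{\ln N+2\pi ik}{a},\qquad S_k=\int e^{as_k\zeta}\,d\nu(\zeta).$$
Write $x_j=\Psi(\zeta+j)$. These points have bounded imaginary parts, and $x_{j+1}-x_j\to a$. Since $N^{-j}=e^{-as_kj}$, (10) gives
$$N^{-j}=e^{as_k\zeta}\,x_j^{-a\lambda s_k}\,e^{-s_kx_j}\,(1+o(1))\qquad(j\to\infty), \tag{13}$$
uniformly on the support of $\nu$.

Insert (13) with $k=0$ in (11). The measure $\mu'$ contributes to $m_n$ only a term growing at most geometrically, and we are left with the sum of the terms $x_j^{n-\gamma}e^{-s_0x_j}$. The ratio of such a term to $|x_j|^{n-\gamma}e^{-s_0|x_j|}$ is bounded. In the window $\bigl||x_j|-n/s_0\bigr|\le n^{2/3}$ this ratio equals
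$$\exp\bigl[i\,(n/|x_j|-s_0)\operatorname{Im}x_j+o(1)\bigr],$$
which tends to 1 uniformly.

The function $u^{n-\gamma}e^{-s_0u}$ has a single peak, of width $\sqrt n$, at $n/s_0+O(1)$. The terms outside the window are therefore negligible, and the sum is asymptotic to $a^{-1}\int_0^\infty u^{n-\gamma}e^{-s_0u}du$. We obtain
$$f_n=\bigl(K+o(1)\bigr)\,\Gamma(n-\gamma)\Bigl(\frac a{\ln N}\Bigr)^n,\qquad K=-\frac{s_0^{\gamma-1}}{a}\,S_0. \tag{14}$$

This does not yet prove divergence. The zeros are off the real axis, so the integrand of $S_0$ oscillates and $K$ could vanish. We now show that only two behaviours are possible.

*If $S_k\ne0$ for some $k$, the coefficients grow factorially.* The function $\mathcal B(s)=\int e^{sx}d\mu(x)$ is holomorphic for $\operatorname{Re}s<s_0$, with Taylor series $\sum m_ns^n/n!$. Choose an integer $l>|\gamma|$ and put $\tau=l+1-a\lambda s_k$, so that $\operatorname{Re}\tau>1$. By (11) and (13), $\epsilon^\tau\mathcal B^{(l)}(s_k-\epsilon)$ is, up to a vanishing error, an average of Riemann sums of step $a\epsilon$. Hence
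$$\lim_{\epsilon\to0^+}\epsilon^\tau\,\mathcal B^{(l)}(s_k-\epsilon)=\frac{S_k}a\int_0^\infty u^{\tau-1}e^{-u}du=\frac{S_k\,\Gamma(\tau)}a\ne0 .$$
So $\mathcal B$ is singular at $s_k$, and
$$\limsup_{n\to\infty}|f_n/n!|^{1/n}\ge1/|s_k|. \tag{15}$$

*If all the $S_k$ vanish, the series converges.* By the residue theorem,
$$\sum_{j\ge0}N^{-j}\Psi(\zeta+j)^n=\frac1{2i}\oint N^{\zeta-z}\,\Psi(z)^n\cot\pi(z-\zeta)\,dz,$$
where the contour bounds the half strip $\operatorname{Re}z>\operatorname{Re}\zeta-\frac12$, $|\operatorname{Im}z|<v_0+1$. The cotangent is uniformly bounded on this contour. The part with $\operatorname{Re}z\le u_0+1$ thus contributes $O(A^n)$ for some constant $A$.

What remains is a pair of horizontal half lines that do not depend on $\zeta$. On the upper one, the Fourier series of the cotangent gives
$$\int N^\zeta\cot\pi(z-\zeta)\,d\nu(\zeta)=-i\Bigl(S_0+2\sum_{k\ge1}S_{-k}\,e^{2\pi ikz}\Bigr)=0 .$$
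The lower one vanishes in the same way. Hence $m_n=O(A^n)$, after enlarging $A$ to account for $\mu'$.

## 7 Divergence of the series

Suppose that $\sum f_nw^n$ converges near 0, with sum $\phi$. By (12), $N\phi=\phi\circ g+\log P$. The curve
$$\iota_0(w)=e^{-\phi(w)}(1,w)$$
in $\mathbb C^2$ then satisfies $R\circ\iota_0=\iota_0\circ g$. We continue this invariant curve analytically and derive a contradiction with (∗). The idea of continuing and uniformizing an invariant curve comes from the study of local conjugacies between rational maps [19, 20].

The irreducible germs of analytic curves in $\mathbb C^2$ form a disjoint union of Riemann surfaces, with charts given by their injective local parametrizations. Let $\Sigma$ be the component containing the germ $o$ of $\iota_0$ at $w=0$. Let $\iota:\Sigma\to\mathbb C^2$ send a germ to its base point. Let $h$ be the second coordinate of $\iota$ divided by the first, a nonconstant meromorphic function on $\Sigma$.

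Since $g\circ h$ is nonconstant, $R$ contracts no germ of $\Sigma$. It sends germs to germs holomorphically and fixes $o$. So it induces a holomorphic map $\rho:\Sigma\to\Sigma$ with
$$\iota\circ\rho=R\circ\iota,\qquad h\circ\rho=g\circ h. \tag{16}$$

*The map $\rho$ is a polynomial.* Near $o$ it is conjugate to $g$, so $\rho'(o)=1$ and $\rho$ is not the identity. By the Schwarz lemma, $\Sigma$ is not covered by the disc. It is not compact, because $\iota$ is nonconstant. Thus $\Sigma$ is $\mathbb C$ or $\mathbb C\setminus\{0\}$.

If $\iota(z)\ne0$, then $R^{-1}(\iota(z))$ has at most $DN$ points. At each of them the preimage of the germ $z$ has finitely many branches, so $\rho^{-1}(z)$ is finite. By Picard's theorem, $\rho$ has no essential singularity. On $\mathbb C\setminus\{0\}$ it would be a monomial, and no monomial other than the identity has a fixed point of multiplier 1 there. Hence $\Sigma=\mathbb C$, and $\rho$ is a polynomial of degree $k\ge2$.

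Near infinity, $\rho$ is conjugate to $z^k$ (Böttcher's theorem [15]). Let $\mathcal U$ be the exterior of a large circle in the conjugating coordinate, and let $T_n$ be the rotation of $\mathcal U$ by $2\pi/k^n$. Then $\rho(\mathcal U)\subset\mathcal U$, and for $z\in\mathcal U$ and $n\ge1$,
$$\rho^n(T_nz)=\rho^n(z),\qquad T_nz\ne z,\qquad T_nz\to z. \tag{17}$$

*The function $h$ is rational.* Otherwise $h(\mathcal U)$ is dense in the sphere, and some $z\in\mathcal U$ has $h(z)$ in the sector $-\Omega$ of section 5. For large $n$, $h(T_nz)$ lies in this sector too. By (16) and (17), the two points have the same image under $g^n$. But $g$ maps the sector injectively into itself, so $h(T_nz)=h(z)$ for all large $n$. This would make $h$ constant.

Comparing degrees in (16) now gives $k=D$. Comparing local degrees at infinity shows that $e=h(\infty)$ is a fixed point of $g$ of local degree $D$, so $g^{-1}(e)=\{e\}$. By (∗), $H$ has a zero different from $e$. In particular $D<N$, and this zero equals $h(z_0)$ for some finite $z_0$.

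Let $\omega(z)$ be the order of vanishing of the vector $\iota$ at $z$. Since $\tilde R$ vanishes only at the origin, (16) gives
$$\omega(\rho(z))\,\deg_z\rho=N\omega(z)+\epsilon(z), \tag{18}$$
where $\epsilon(z)\ge0$ is positive exactly when $h(z)$ is a zero of $H$. Thus $\omega(\rho(z_0))>0$. As $\deg_z\rho\le D<N$, the order $\omega$ increases strictly along the orbit of $z_0$. The orbit therefore contains infinitely many distinct zeros of $\iota$, and it tends to infinity.

Choose $\mathcal U$ so that it avoids the finitely many points where $\epsilon>0$. By (18), a point of $\mathcal U$ is a zero of $\iota$ if and only if its image is. If $z$ is a point of the orbit in $\mathcal U$, then (17) shows that every $T_nz$ is a zero of $\iota$. These zeros accumulate at $z$, which is impossible.

The series therefore diverges. By section 6, some $S_k$ is nonzero, and (15) applies. With (14), this proves our second result.

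**Theorem 2.** *For every generator with $c_1=0$, and in particular for the gaskets of any side $b$, the free energy is infinitely differentiable but not analytic at $w=0$. Its Taylor coefficients obey (14), and*
$$0<\limsup_{n\to\infty}\left|\frac{f_n}{n!}\right|^{1/n}\le\frac{c_2}{\ln N}.$$

## 8 Large orders on the Sierpinski gasket

For the Sierpinski gasket,
$$P=(1+w)(1-w+4w^2),\qquad Q=w(1+w)(1+3w).$$
So $a=4$, $a_3=0$ and $\gamma=\ln3$, and (12) gives
$$F\sim\tfrac32w^2+8w^3+\tfrac{231}4w^4+624\,w^5+\cdots$$
We determine the sign of $S_0$ by bounding the distance of the zeros from the real axis.

In the variable $y=(x+3)/4$ the map is
$$g(y)=y-1+1/y .$$
By (7), $\mu$ is a sum of atoms at $y=1/2$ and its iterated preimages, as found in [10, 11].

All the atoms lie in the sector $|\arg y|\le\pi/3$. Indeed, for $y=re^{i\theta}$,
$$g(y)=(r+1/r)\cos\theta-1+i\,(r-1/r)\sin\theta. \tag{19}$$
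If $|\theta|\ge\pi/2$, the real part is negative. If $\pi/3<|\theta|<\pi/2$, it is less than $\frac12|r-1/r|$, while the imaginary part has modulus at least $\frac{\sqrt3}2|r-1/r|$. So an orbit that starts outside the sector never enters it, and cannot reach $1/2$.

Take an atom $y_*$ with $\operatorname{Re}\Phi\ge u_0$ and $\operatorname{Im}y_*>0$. Let $y_0$ be the first point of its forward orbit in the closed unit disc. Label the earlier points backwards as $y_1,y_2,\dots$, continuing beyond $y_*$ with the inverse branch that fixes infinity. Thus $g(y_j)=y_{j-1}$, and $|y_j|>1$ for $j\ge1$. By (19), all the $y_j$, including $y_0$, lie in the upper half plane. By (10),
$$\operatorname{Im}\Phi(y_*)=\lim_{j\to\infty}\operatorname{Im}y_j .$$

The two functions
$$Y_-(y)=\operatorname{Im}y+\arg y,\qquad Y_+(y)=\operatorname{Im}y+\arg(y-1)$$
have this same limit along the sequence. For $j\ge2$ put $v=1/\bar y_j$. From $g(y)=y(1-y^{-1}+y^{-2})$ and $g(y)-1=(y-1)(1-y^{-1})$ we get
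$$Y_-(y_j)-Y_-(y_{j-1})=\operatorname{Im}\bigl[v+\log(1-v+v^2)\bigr]=\operatorname{Im}\int_0^v\frac{u(1+u)}{g(u)}\,\frac{du}u,$$
$$Y_+(y_{j-1})-Y_+(y_j)=-\operatorname{Im}\bigl[v+\log(1-v)\bigr]=\operatorname{Im}\int_0^v\frac{u^2}{1-u}\,\frac{du}u .$$

On the segment from 0 to $v$ we have $du/u>0$, $|u|<1$ and $\theta=\arg u\in(0,\pi/3]$. Elementary geometry and (19) give
$$0\le\arg(1+u)\le\frac\theta2,\qquad 0\le-\arg(1-u)\le\frac{\pi-\theta}2,\qquad 0\le-\arg g(u)\le\frac\pi2 .$$
Both integrands thus have argument between 0 and $3\theta/2+\pi/2\le\pi$. So $Y_-$ increases and $Y_+$ decreases along the sequence, and
$$Y_-(y_1)\le\operatorname{Im}\Phi(y_*)\le Y_+(y_1). \tag{20}$$

Now write $y_1=re^{i\theta}$. Since $r-1/r\le|y_1+1/y_1|=|y_0+1|\le2$, we have $r\le1+\sqrt2$. Also $\arg(y_1-1)\le(\pi+\theta)/2\le2\pi/3$. Hence
$$Y_+(y_1)\le\frac{\sqrt3}2(1+\sqrt2)+\frac{2\pi}3<4.2. \tag{21}$$

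For the lower bound we use $z=(y+1)/(2y-2)$, in which the map is $z\mapsto z^2+1/4$. This is Liu's conjugation [11], up to a translation. The point $y=1/2$ becomes $z=-3/2$, and its second preimages have modulus $(29/16)^{1/4}$. They lie in the disc $|z|\le(1+\sqrt2)/2$, which contains all preimages of its own points.

Since $y_0$ is not real, $y_1$ is at least a second preimage of $1/2$. The corresponding point $z_1$ therefore lies in this disc, which means
$$r+1/r\ge2\sqrt2\cos\theta. \tag{22}$$
Next, $|y_0|\le1$ means $\operatorname{Re}z_0\le0$, so $\operatorname{Re}z_1^2<0$. As $z_1$ is a positive multiple of $r-1/r-2i\sin\theta$,
$$r-1/r\le2\sin\theta. \tag{23}$$

If $\theta\ge\pi/4$, then $Y_-(y_1)\ge1/\sqrt2+\pi/4$. Otherwise put $c=\cos2\theta>0$. Squaring (22) and (23) and subtracting gives $c\le1/3$, while (22) alone gives $r\ge\sqrt{1+c}+\sqrt c$. Then
$$r\sin\theta\ge\sqrt{\frac{1-c^2}2}+\sqrt{\frac{c(1-c)}2}\ge\frac23+c,\qquad\theta=\frac\pi4-\frac{\arcsin c}2\ge\frac\pi4-c .$$
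In both cases
$$Y_-(y_1)\ge\frac23+\frac\pi4>1.45. \tag{24}$$

By (20), (21), (24) and conjugation symmetry, every atom $\zeta$ of $\nu$ satisfies $1.45<|\operatorname{Im}\zeta|<4.2$. Therefore
$$\frac\pi2<1.59<|\operatorname{Im}\zeta|\,\ln3<4.62<\frac{3\pi}2,$$
and so
$$S_0=\int3^{\operatorname{Re}\zeta}\cos(\operatorname{Im}\zeta\,\ln3)\,d\nu(\zeta)<0 .$$
Substituting in (14), we reach our last result.

**Theorem 3.** *On the Sierpinski gasket, $\mu(|w|\le r)\asymp r^{\ln3}\,3^{-1/(4r)}$, and there is a constant $K>0$ such that*
$$f_n\sim K\,\Gamma(n-\ln3)\Bigl(\frac4{\ln3}\Bigr)^n\qquad(n\to\infty).$$

The coefficients are eventually positive. By Pringsheim's theorem, the Borel transform $\sum f_ns^n/n!$ is singular at $s=\frac14\ln3$. The series is thus not Borel summable in the direction of physical temperatures.

## 9 Conclusions

On a symmetric gasket with three corners, the geometry of the generator selects one of three regimes at $T=0$. A tree gives a gap in the zeros. A generator with a loop and a 1-cut gives a power law. All the others give an exponentially small density, with a rate fixed by the numbers of cells and of 2-cuts. In both of the last two regimes the weight of the zeros is of order $\xi^{-d}$.

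The exponentially small tail separates the gasket from the linear chain, contrary to the conclusion of [10]. The free energy of the chain, measured from the ground state, is analytic in $e^{-2\beta J}$ at $T=0$. That of the gasket has a series with zero radius of convergence, whose large orders reproduce both the rate and the power in the density of zeros.

We have proved $K\ne0$ only for the Sierpinski gasket. For the other generators we know that some $S_k$ is nonzero, but not which one. Our proofs also use the fact that the renormalization map has a single variable. Gaskets with more corners, the Potts model and the Sierpinski carpet remain open.
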